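\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

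\title[Projections onto Bergman spaces]
{Projections onto Bergman Spaces of Reinhardt Domains:
The Critical Exponent Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponents \(1\le p<\infty\) for which the Bergman space
\(A^p(\Omega)\) of every bounded pseudoconvex Reinhardt domain is
complemented in \(L^p(\Omega)\). This holds exactly when \(p\le3\), and
then \(A^p(\Omega)\) is always isomorphic to \(\ell^p\). The monomial
basis projection of Chakrabarti and Edholm exists on all these domains
exactly when \(3/2\le p\le3\). In \(\C^2\) neither restriction is needed.
For each \(n\ge3\) we construct a smoothly bounded convex Reinhardt domain
in \(\C^n\) whose Bergman space, for
\[
p>3+\frac4{n-2},
\]
is uncomplemented and has no unconditional basis. The same conclusion
holds for the Lie ball, where this threshold cannot be lowered. The
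projections are obtained by a shell discretization, which leads to a
drifted sequence operator attached to a convex set. The obstruction comes
from monomials whose exponents lie on a paraboloid.
\end{abstract}

\maketitle

%================================================
\section{Introduction and main results}
%================================================

\subsection{Analytic projections and the complementation problem}

For a domain \(\Omega\subset\C^n\), let \(A^p(\Omega)\) be the space of
holomorphic functions in \(L^p(\Omega)\). Duality, interpolation and
atomic decomposition for this space are usually derived from a bounded
projection of \(L^p(\Omega)\) onto it. So is the theorem, going back to
Lindenstrauss and Pe\l czy\'nski \cite{LP}, that the Bergman space of the
disc is isomorphic to \(\ell^p\). For \(1<p<\infty\), the Bergman
projection is such a projection on smooth strongly pseudoconvex domains
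\cite{PS} and on convex domains of finite type \cite{MS}.

\smallskip
\noindent
On many other domains the Bergman projection is unbounded for some or all
\(p\ne2\); see \cite{BB,EM,Zey}. These results concern one operator, and
a different projection might still be bounded. They therefore leave a
more basic question unanswered. Is \(A^p(\Omega)\) complemented in
\(L^p(\Omega)\), and isomorphic to \(\ell^p\), whenever \(\Omega\) is
bounded and pseudoconvex?

\smallskip
\noindent
For Reinhardt domains, Chakrabarti and Edholm \cite{CE} proposed a
canonical replacement for the Bergman projection, the monomial basis
projection. They proved that it exists for all \(1<p<\infty\) on monomial
polyhedra, where the Bergman projection is in general bounded only on a
smaller interval. Its existence on a general pseudoconvex Reinhardt
domain was left open.

\smallskip
\noindent
We show that both questions have a negative answer, even for smooth
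convex domains. We also find the exact exponents for which the answers
are positive on all bounded pseudoconvex Reinhardt domains. The critical
exponent is three.

\subsection{Reinhardt setting and main results}

A domain is \emph{Reinhardt} if it is invariant under separate rotations
of the coordinates. For such a domain, let
\(\mathcal S_p:=\{\alpha\in\Z^n:z^\alpha\in A^p(\Omega)\}\).
For \(1<p<\infty\), the \emph{monomial basis projection} is
\begin{equation}\label{eq:mbp}
P_pf:=\lim_{N\to\infty}
\sum_{\substack{\alpha\in\mathcal S_p\\ \abs\alpha_\infty\le N}}
\frac{z^\alpha}{\norm{z^\alpha}_p^p}
\int_\Omega f(w)\,\overline{w^\alpha}\,\abs{w^\alpha}^{p-2}\,dV(w).
\end{equation}
We say that \(P_p\) \emph{exists} if the limit exists in \(L^p(\Omega)\)
for every \(f\in L^p(\Omega)\). It is then a bounded projection onto
\(A^p(\Omega)\). The operator \(P_2\) is the Bergman projection.

\smallskip
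\noindent
Write \(\mathscr R_n\) for the class of bounded pseudoconvex Reinhardt
domains in \(\C^n\), and \(\mathscr R:=\bigcup_n\mathscr R_n\).
No boundary regularity is assumed.

\begin{theorem}[Complementation classification]\label{thm:A}
Let \(1\le p<\infty\). The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(A^p(\Omega)\) is complemented in \(L^p(\Omega)\) for every
\(\Omega\in\mathscr R\).
\item \(A^p(\Omega)\) is isomorphic to \(\ell^p\) for every
\(\Omega\in\mathscr R\).
\item \(A^p(\Omega)\) has an unconditional basis for every
\(\Omega\in\mathscr R\).
\item \(p\le3\).
\end{enumerate}
For \(p\le3\), there is a projection whose norm is bounded in terms of
\(n\) and \(p\) only.
\end{theorem}

\begin{theorem}[Monomial basis projection]\label{thm:B}
Let \(1<p<\infty\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(P_p\) exists on every \(\Omega\in\mathscr R\) if and only if
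\(3/2\le p\le3\).
\item Let \(\Omega\in\mathscr R\) and \(p\ge3/2\). Then \(P_p\) exists
if and only if \(A^p(\Omega)\) is complemented in \(L^p(\Omega)\).
In that case \(A^p(\Omega)\) is isomorphic to \(\ell^p\).
\end{enumerate}
\end{theorem}

\noindent
For \(n\ge3\), set
\[
p_n:=\frac{3n-2}{n-2}=3+\frac4{n-2}.
\]

\begin{theorem}[Dependence on the dimension]\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let \(n\le2\) and \(\Omega\in\mathscr R_n\). Then \(A^p(\Omega)\)
is complemented in \(L^p(\Omega)\) and isomorphic to \(\ell^p\) for
\(1\le p<\infty\), and \(P_p\) exists for \(1<p<\infty\).
\item For each \(n\ge3\) there is a bounded convex Reinhardt domain
\(\Omega_n\subset\C^n\) with \(C^\infty\) boundary and the following
properties. If \(p_n<p<\infty\), then \(A^p(\Omega_n)\) is not
complemented in \(L^p(\Omega_n)\) and has no unconditional basis.
If \(1<p<p_n'\), then \(P_p\) does not exist on \(\Omega_n\).
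\end{enumerate}
\end{theorem}

\begin{theorem}[The Lie ball]\label{thm:D}
Let \(n\ge3\), and let \(\mathbb L_n\subset\C^n\) be the Lie ball, that
is, the bounded symmetric domain of type \textup{IV}. If
\(p_n<p<\infty\), then \(A^p(\mathbb L_n)\) is not complemented in
\(L^p(\mathbb L_n)\) and has no unconditional basis.
\end{theorem}

\subsection{Relation with earlier work}

The closest earlier result is that of \cite{CE}. The logarithmic image of
a monomial polyhedron is a simplicial cone, whereas
Theorems~\ref{thm:A} and~\ref{thm:B} allow any convex logarithmic image.
On general pseudoconvex Reinhardt domains, the kernel of \(P_p\) is known
to converge locally uniformly \cite{CE}, and Bhat and Gehlawat \cite{BG}
proved that it is stable under variation of \(p\) and of the domain.
These results do not give boundedness. We know of no earlier bounded
pseudoconvex domain whose Bergman space, for some \(1\le p<\infty\), was
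shown to be uncomplemented or to lack an unconditional basis.

\smallskip
\noindent
The number \(p_n\) is familiar from the tube over the light cone.
B\'ekoll\'e and Bonami \cite{BB} found it as an upper limit for the
boundedness of the Bergman projection. Boundedness for \(2\le p<p_n\)
follows from \cite{BBGR} and the decoupling theorem \cite{BD}; see
\cite[Theorem~2.3]{BGN}. Coifman and Rochberg \cite{CR} obtained atomic
decompositions on symmetric domains in a restricted range of parameters.
Theorem~\ref{thm:D} shows that beyond \(p_n\) every projection is
unbounded and the space is no longer isomorphic to \(\ell^p\).

\smallskip
\noindent
Theorems~\ref{thm:A} and~\ref{thm:B}(a) are sharp when all dimensions are
allowed. For a fixed \(n\ge3\), we do not decide whether complementation
holds throughout \(\mathscr R_n\) when \(3<p\le p_n\), nor whether
\(P_p\) always exists when \(p\) or \(p'\) lies in this interval.

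\subsection{Main difficulties and method of proof}

Our starting point is the treatment of Fock projections by Fang and Tien
\cite{FT}. They estimate the angular convolution first and then cut the
radial variable into shells. What remains is a positive drifted Gaussian
matrix, whose norm is comparable with that of a diagonal operator.
We follow this scheme. A drifted Gaussian is the case
\(\varphi(x)=x^2/(2\tau)\) of the kernel
\[
\exp\bigl(x\cdot\xi-\varphi(x)-\varphi^*(\xi)\bigr),
\]
where \(\varphi^*\) is the Legendre transform. For a Reinhardt domain,
\(\varphi\) is the convex indicator of the logarithmic image. There is no
explicit formula to work with, and the shells have unbounded
eccentricity. Nevertheless the kernel is always bounded on \(L^2\).
The angular estimate on \(L^p\) leads to this kernel on \(L^{p-1}\),
which explains the exponent three.

\smallskip
\noindent
Several tools in this part have precedents. The frequency blocks and the
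\(\ell^{p'}\) summation over them are modelled on the theory for symmetric
cones in \cite{BBPR,BBGR}. The covering argument is H\"ormander's for
slowly varying metrics \cite[Section~1.4]{Hor}. Bampouras and Perfekt
\cite{BP} use Macbeath regions to define Besov spaces adapted to convex
sets. The \(L^2\) bound in Lemma~\ref{lem:laplace} is a close relative of
the boundedness of the Hilbert matrix of a convex set, for which see
\cite{Bam}. We prove the bound directly and claim no priority for it.

\smallskip
\noindent
For necessity we must exclude all projections at once. We find \(M\)
monomials whose random sums behave like those of the unit vectors of
\(\ell^p\), but whose coefficients can all be read off from one torus at
a cost much smaller than \(M^{1/p'}\). This is impossible in a
complemented subspace of \(L^p\), and in a subspace with an unconditional
basis. The use of an absolutely summing operator to exclude
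unconditionality goes back to Gordon and Lewis \cite{GL}, and the
splitting into large and small parts is in the tradition of Kadec and
Pe\l czy\'nski \cite{KP}.

\smallskip
\noindent
Section~\ref{sec:prelim} contains the discretization and the sequence
estimates. Section~\ref{sec:nec} constructs the counterexamples.
Section~\ref{sec:suf} constructs the projections and completes the proofs
of Theorems~\ref{thm:A}--\ref{thm:C}. Section~\ref{sec:lie} proves
Theorem~\ref{thm:D}.

\medskip
\noindent
\textbf{Notation and conventions.}
The torus \(\T^n=\R^n/2\pi\Z^n\) carries normalized Haar measure,
\(\B\) is the open unit ball of \(\R^n\), and \(\one=(1,\dots,1)\).
We write \(\abs E\) for Lebesgue measure, \(1_E\) for an indicator
function, and \(p'\) for the conjugate exponent. Constants in
\(\lesssim\) and \(\asymp\) may depend on \(n\), on the exponents, and on
fixed parameters such as \(c\) and \(t\). They never depend on block or
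shell indices.

%================================================
\section{Preliminaries and auxiliary estimates}\label{sec:prelim}
%================================================

Throughout, \(D\subset\R^n\) is a nonempty open convex set containing no
line. The constants in this section are independent of \(D\).

\subsection{Caps and logarithmic coordinates}

For \(x\in D\) and \(\xi\in\R^n\), set
\[
h(\xi):=\sup_{y\in D}y\cdot\xi,
\qquad
G(x,\xi):=h(\xi)-x\cdot\xi\in[0,\infty].
\]
Let \(\Gamma=\Gamma(D)\) be the open cone of all \(\xi\) such that
\(w\cdot\xi<0\) for every nonzero recession direction \(w\) of \(D\).
For \(\xi\in\Gamma\), the sets \(\{x\in D:x\cdot\xi>t\}\) are bounded.
Hence \(h(\xi)=x_\xi\cdot\xi\) for some \(x_\xi\in\overline D\), and the
\emph{cap}
\[
C_\xi:=\{x\in D:G(x,\xi)<1\}
\]
is a bounded open convex set with \(x_\xi\) in its closure. By convexity,
\begin{equation}\label{eq:dilate}
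\{x\in D:G(x,\xi)<t\}=C_{\xi/t}\subset x_\xi+t(C_\xi-x_\xi),
\qquad t\ge1.
\end{equation}
Consequently, for each \(c>0\),
\begin{equation}\label{eq:capint}
\int_D\e^{-cG(x,\xi)}\,dx\asymp\abs{C_\xi},\qquad \xi\in\Gamma.
\end{equation}
If \(\xi\notin\Gamma\), then \(\e^{x\cdot\xi}\) is bounded away from zero
on a half-cylinder in \(D\). Thus \(\Gamma\) is exactly the set of
\(\xi\) for which \(\e^{x\cdot\xi}\) is integrable on \(D\).

\smallskip
\noindent
Let \(1\le p<\infty\) and \(s\in\R^n\). Denote by \(X^p(D,s)\) the closed
subspace of all \(F\in L^p(D\times\T^n)\) such that
\(\e^{is\cdot\theta}F(x,\theta)\) is holomorphic in
\(x+i\theta\in D+i\R^n\). Put
\[
E_\alpha(x,\theta):=\e^{(\alpha+s)\cdot x}\e^{i\alpha\cdot\theta},
\qquad
\Lambda:=\{\alpha\in\Z^n:\alpha+s\in\Gamma\}.
\]
By the Cauchy--Riemann equations and H\"older's inequality, the angular
Fourier coefficients of \(F\in X^p(D,s)\) satisfy
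\begin{equation}\label{eq:coef}
\widehat F(x,\alpha)=c_\alpha(F)\e^{(\alpha+s)\cdot x},
\qquad
\abs{c_\alpha(F)}\,\norm{E_\alpha}_p\le\norm F_p.
\end{equation}
In particular \(c_\alpha(F)=0\) for \(\alpha\notin\Lambda\). Fej\'er
summation shows that \(X^p(D,s)\) is the closed span of
\(\{E_\alpha:\alpha\in\Lambda\}\).

\smallskip
\noindent
For \(I\subset\{1,\dots,n\}\), let \(\Pi_I\) be the operator on
\(L^p(D\times\T^n)\) that deletes every frequency \(\alpha\) having
\(\alpha_i=-1\) for some \(i\in I\). It is a projection of norm at most
\(2^n\). Put \(X_I^p(D,s):=\Pi_IX^p(D,s)\), and let \(\Lambda_I\) be the
set of frequencies in \(\Lambda\) that are not deleted.

\begin{lemma}\label{lem:log}
Let \(\Omega\in\mathscr R_n\), and set
\[
D=\{x:(\e^{x_1},\dots,\e^{x_n})\in\Omega\},\qquad
s=\tfrac2p\one,\qquad
I=\{i:\Omega\cap\{z_i=0\}\ne\emptyset\}.
\]
The map \(f\mapsto(2\pi)^{n/p}\e^{s\cdot x}f(\e^{x+i\theta})\) is an
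isometry of \(L^p(\Omega)\) onto \(L^p(D\times\T^n)\) that takes
\(A^p(\Omega)\) onto \(X_I^p(D,s)\). If \(p\ge2\), then
\(X_I^p(D,s)=X^p(D,s)\). For \(p>1\), \(P_p\) exists if and only if there
is a bounded operator \(\mathcal P\) on \(L^p(D\times\T^n)\) with
\begin{equation}\label{eq:mbplog}
\widehat{\mathcal PF}(x,\alpha)
=\e^{x\cdot\xi}\,
\frac{\int_D\widehat F(u,\alpha)\e^{(p-1)u\cdot\xi}\,du}
{\int_D\e^{pu\cdot\xi}\,du},
\qquad \xi=\alpha+s,\quad\alpha\in\Lambda_I,
\end{equation}
and with all other Fourier coefficients equal to zero.
\end{lemma}

\begin{proof}
The set \(D\) is convex by pseudoconvexity. It contains no line because
each coordinate is bounded above. The isometry is a change of variables.
If \(i\in I\), then \(-e_i\) is a recession direction of \(D\), so
\(\alpha_i>-2/p\ge-2\) for \(\alpha\in\Lambda\). Hence
\[
\Lambda_I=\{\alpha\in\Lambda:\alpha_i\ge0\text{ for }i\in I\}
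=\mathcal S_p,
\]
and \(\Lambda_I=\Lambda\) if \(p\ge2\). The Laurent series of a function
holomorphic on \(\Omega\) contains no negative power of \(z_i\) for
\(i\in I\). This identifies the image of \(A^p(\Omega)\).

The terms of \eqref{eq:mbp} become the Fourier modes in
\eqref{eq:mbplog}. The last assertion follows from the uniform
boundedness principle in one direction, and from M.~Riesz's theorem on
square partial sums in the other.
\end{proof}

\subsection{Frequency blocks and shells}

For \(\xi\in\Gamma\), the width of the cap defines a norm
\[
\norm\eta_\xi:=\sup\{\eta\cdot(x-y):x,y\in C_\xi\}.
\]
Taking \(t=1+G(x,\xi)\) in \eqref{eq:dilate}, we get
\begin{equation}\label{eq:width}
\abs{\eta\cdot(x-x_\xi)}\le\norm\eta_\xi\bigl(1+G(x,\xi)\bigr),
\qquad x\in D.
\end{equation}

\begin{lemma}\label{lem:slow}
Let \(\xi\in\Gamma\) and \(\norm\eta_\xi\le1/4\). Then
\(\xi+\eta\in\Gamma\),
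\begin{equation}\label{eq:slow}
\tfrac34G(x,\xi)-\tfrac14\le G(x,\xi+\eta)\le\tfrac54G(x,\xi)+\tfrac12,
\qquad x\in D,
\end{equation}
and
\(\frac12\norm\cdot_\xi\le\norm\cdot_{\xi+\eta}\le2\norm\cdot_\xi\).
\end{lemma}

\begin{proof}
By \eqref{eq:width},
\((x-x_\xi)\cdot(\xi+\eta)\le\frac14-\frac34G(x,\xi)\).
Hence \(\xi+\eta\in\Gamma\), and the number
\(b:=h(\xi+\eta)-x_\xi\cdot(\xi+\eta)\) lies in \([0,1/4]\). The identity
\[
G(x,\xi+\eta)=b+G(x,\xi)-\eta\cdot(x-x_\xi)
\]
now gives \eqref{eq:slow}. Thus \(C_{\xi+\eta}\subset C_{\xi/2}\) and
\(C_\xi\subset C_{(\xi+\eta)/2}\), and \eqref{eq:dilate} compares the
norms.
\end{proof}

\noindent
Put \(r=1/100\). Choose a maximal family \((\xi_j)\) in \(\Gamma\) for
which the balls \(U_j(r)\) are pairwise disjoint, where
\[
U_j(t):=\{\xi:\norm{\xi-\xi_j}_{\xi_j}<t\}.
\]
The family is countable. Write
\[
x_j:=x_{\xi_j},\qquad G_j:=G(\cdot,\xi_j),\qquad v_j:=\abs{C_{\xi_j}}.
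\]
John's theorem provides points \(y_j\) and positive definite matrices
\(A_j\) such that
\(y_j+A_j\B\subset C_{\xi_j}\subset y_j+nA_j\B\). Therefore
\begin{equation}\label{eq:john}
2\abs{A_j\eta}\le\norm\eta_{\xi_j}\le2n\abs{A_j\eta},
\qquad
\det A_j\asymp v_j,
\qquad
\abs{U_j(r)}\asymp v_j^{-1}.
\end{equation}
For \(0<\delta\le1/2\), define the \emph{shells}
\[
Q_j^\delta:=\{x\in D:x+\delta A_j\B\subset D,\ G_j(x)<1/\delta\},
\qquad Q_j:=Q_j^{1/2}.
\]

\begin{proposition}[Shell discretization]\label{prop:shell}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The blocks \(U_j(1/20)\) cover \(\Gamma\). Each \(U_j(1/4)\) lies in
\(\Gamma\) and meets a bounded number of the blocks \(U_i(1/4)\).
\item One has \(\sum_j1_{Q_j^\delta}\le C(n,\delta)\) and
\(\abs{Q_j}\asymp v_j\).
\item One has
\(\int_{D\setminus Q_j^\delta}\e^{-G_j/2}\,dx\le C(n)\,\delta v_j\).
\end{enumerate}
\end{proposition}

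\begin{proof}
(a) Let \(\xi\in\Gamma\). By maximality, the \(\norm\cdot_\xi\)-ball of
radius \(r\) about \(\xi\) meets some \(U_j(r)\). By
Lemma~\ref{lem:slow}, the norms at \(\xi\) and \(\xi_j\) agree within a
factor \(4\), so \(\xi\in U_j(5r)\). Likewise, if \(U_i(1/4)\) meets
\(U_j(1/4)\), then \(\xi_i\in U_j(5/4)\), and \(U_i(r)\) contains the
\(\norm\cdot_{\xi_j}\)-ball of radius \(r/4\) about \(\xi_i\).
Comparing volumes bounds the number of such \(i\).

\smallskip
\noindent
(b) Fix \(x\in D\). The set \(K=(D-x)\cap(x-D)\) is open, convex,
symmetric and bounded, so \(N(\eta):=\sup_{w\in K}w\cdot\eta\) is a norm.
Suppose \(x\in Q_j^\delta\). Since \(G_j(x+w)\ge0\) for \(w\in K\), we have
\(N(\xi_j)\le1/\delta\). Since \(\delta A_j\B\subset K\), we have
\(\norm\cdot_{\xi_j}\le(2n/\delta)N\). The \(N\)-balls of radius
\(r\delta/(2n)\) about these points \(\xi_j\) are therefore disjoint, and
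comparing volumes bounds their number. The second claim follows from
\(y_j+\frac12A_j\B\subset Q_j\subset C_{\xi_j/2}\).

\smallskip
\noindent
(c) For \(1\le t\le1/\delta\), the map
\(x\mapsto(1-\delta)x+\delta y_j\) sends \(\{G_j<t\}\) into
\(\{G_j<t\}\cap Q_j^\delta\). Together with \eqref{eq:dilate}, this gives
\[
\abs{\{G_j<t\}\setminus Q_j^\delta}\le n\delta t^{n+1}v_j.
\]
For \(t>1/\delta\) the same bound follows from \eqref{eq:dilate} alone.
Multiply by \(\e^{-(t-1)/2}\) and sum over the positive integers \(t\).
\end{proof}

\subsection{Drifted sequence operators}

\begin{lemma}\label{lem:laplace}
The integral operator with kernel \(\e^{-G(x,\xi)}\) maps \(L^2(\R^n)\)
into \(L^2(D)\) with norm at most \((2\sqrt\pi)^n\).
\end{lemma}

\begin{proof}
\emph{Step 1. One variable.}
Let \(\varphi\) be bounded and convex on a bounded open interval \(J\).
Put
\[
\varphi^*(\xi)=\sup_{x\in J}\bigl(x\xi-\varphi(x)\bigr),
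\qquad
H(x,\xi)=\varphi(x)+\varphi^*(\xi)-x\xi.
\]
The function \(H\) is nonnegative and separately convex. If \(\varphi\)
is differentiable at \(x\), then \(H(x,\xi)=0\) exactly when
\(\xi=\varphi'(x)\). Convexity in \(\xi\) therefore gives, almost
everywhere,
\[
0<H\le\bigl(\xi-\varphi'(x)\bigr)\partial_\xi H
=\abs{\partial_xH}\,\abs{\partial_\xi H}.
\]
With \(\omega(u)=u^{-1/2}\e^{-u}\), it follows that
\[
\e^{-H}\le
\bigl(\omega(H)\abs{\partial_\xi H}\bigr)^{1/2}
\bigl(\omega(H)\abs{\partial_xH}\bigr)^{1/2}.
\]
A convex function has at most two intervals of monotonicity. Hence both
\(\int\omega(H)\abs{\partial_\xi H}\,d\xi\) and
\(\int\omega(H)\abs{\partial_xH}\,dx\) are at most
\(2\int_0^\infty\omega=2\sqrt\pi\). By the Cauchy--Schwarz inequality,
the kernel \(\e^{-H}\) has norm at most \(2\sqrt\pi\) from \(L^2(\R)\) to
\(L^2(J)\).

\medskip
\noindent
\emph{Step 2. Iteration.}
Replacing \(D\) by \(D\cap R\B\) increases the kernel at the points
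\(x\in D\cap R\B\). We may thus assume that \(D\) is bounded. Let
\(D^{(k)}\) be the projection of \(D\) onto the first \(k\) coordinates.
For \((x_1,\dots,x_k)\in D^{(k)}\), put
\[
h_k(x_1,\dots,x_k;\xi_{k+1},\dots,\xi_n)
:=\sup\Bigl\{\sum_{i>k}u_i\xi_i:
(x_1,\dots,x_k,u_{k+1},\dots,u_n)\in D\Bigr\}.
\]
Then \(h_0=h\), \(h_n=0\), the function \(h_k\) is bounded and concave in
\(x_k\), and \(h_{k-1}=\sup_{x_k}(x_k\xi_k+h_k)\). Thus
\[
G=\sum_{k=1}^nH_k,\qquad H_k:=h_{k-1}-h_k-x_k\xi_k.
\]
Here \(H_k\) depends only on \(x_1,\dots,x_k,\xi_k,\dots,\xi_n\). As a
function of \((x_k,\xi_k)\), it has the form treated in Step~1, with
\(\varphi=-h_k\). By Fubini's theorem, integration in \(\xi_k\) against
\(\e^{-H_k}\) maps \(L^2(D^{(k-1)}\times\R^{n-k+1})\) into
\(L^2(D^{(k)}\times\R^{n-k})\) with norm at most \(2\sqrt\pi\).
Our operator is the composition of these \(n\) maps.
\end{proof}

\begin{proposition}[Drifted sequence operators]\label{prop:drift}
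Let \(c>0\). Suppose that \(q=2\), or that \(n\le2\) and \(1<q<\infty\).
Then, for all \(a_j\ge0\),
\[
\int_D\Bigl(\sum_j\e^{-cG_j(x)}a_j\Bigr)^q dx\lesssim\sum_jv_ja_j^q.
\]
\end{proposition}

\begin{proof}
\emph{The case \(q=2\).}
Put \(g=\sum_ja_j\abs{U_j(r)}^{-1}1_{U_j(r)}\). By \eqref{eq:john},
\(\norm g_2^2\asymp\sum_jv_ja_j^2\). By \eqref{eq:slow},
\(G(x,\xi)\le2G_j(x)+1\) for \(\xi\in U_j(r)\). Hence
\[
\sum_j\e^{-cG_j(x)}a_j
\le\e^{c/2}\int_{\R^n}\e^{-G(x,c\xi/2)}g(\xi)\,d\xi,
\]
and Lemma~\ref{lem:laplace} applies after a dilation.

\medskip
\noindent
\emph{The case \(n\le2\).}
Let \(\mathcal Mg(x)\) be the supremum of the averages of \(\abs g\) over
all caps \(C_\xi\) containing \(x\). We claim that \(\mathcal M\) is
bounded on \(L^{q'}(D)\). For \(n=1\) this is the Hardy--Littlewood
theorem.

Let \(n=2\), and consider the caps with \(\xi\in\Gamma\) and
\(\xi\cdot e_2\ge0\). If there are any, then \(e_2\) is not a recession
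direction, so the vertical sections of \(D\) have finite upper endpoints
\(d(x_1)\). Every nonempty vertical section of such a cap also ends at
\(d(x_1)\). The area-preserving map
\((x_1,x_2)\mapsto(x_1,d(x_1)-x_2)\), which does not depend on the cap,
sends it onto the region under the graph of its chord-length function.
That function is concave, so the region fills at least half of an
axis-parallel rectangle. The strong maximal theorem controls these caps.
Those with \(\xi\cdot e_2<0\) are treated with the lower endpoints.
This proves the claim.

For \(k\ge2\), the cap \(\{G_j<k\}\) contains \(Q_j\) and has measure at
most \(k^nv_j\). Thus, for \(g\ge0\),
\[
\int_Dg\,\e^{-cG_j}
\le\sum_{k\ge2}\e^{-c(k-2)}k^nv_j\inf_{Q_j}\mathcal Mg
\lesssim\int_{Q_j}\mathcal Mg.
\]
Multiply by \(a_j\) and sum. H\"older's inequality and
Proposition~\ref{prop:shell}(b) bound the result by a constant times
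\(\norm g_{q'}(\sum_jv_ja_j^q)^{1/q}\). Duality finishes the proof.
\end{proof}

%================================================
\section{Necessary conditions}\label{sec:nec}
%================================================

In this section we prove Theorem~\ref{thm:C}(b). We first establish an
inequality that follows from complementation, and also from the existence
of an unconditional basis. We then violate it on the light cone, and
transplant the violation to a smooth convex domain.

\subsection{A lattice inequality}

\begin{lemma}\label{lem:lattice}
Let \(2<p<\infty\), and let \(X\) be a closed subspace of \(L^p(\mu)\)
that is complemented or has an unconditional basis. For each \(A\ge1\)
there is \(c=c(X,A)>0\) with the following property. Suppose that
\(f_1,\dots,f_M\in X\), \(\lambda_1,\dots,\lambda_M\in X^*\), and a
bounded operator \(T:X\to C(\T^n)\) satisfy
\begin{enumerate}[label=\textup{(\roman*)}]
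\item \(\norm{\lambda_k}\le A\) and \(\abs{\lambda_k(f_k)}\ge1/A\)
for all \(k\);
\item \(\norm{(\sum_k\abs{f_k}^2)^{1/2}}_p\le AM^{1/p}\);
\item \(\abs{\lambda_k(f)}\le A\int_{\T^n}\abs{Tf}\) for all \(k\) and
all \(f\in X\).
\end{enumerate}
Then \(\norm T\ge cM^{1/p'}\).
\end{lemma}

\begin{proof}
Constants in this proof may depend on \(X\) and \(A\). We first find a
Banach lattice \(Y\) of functions and bounded maps \(\iota:X\to Y\) and
\(\rho:Y\to X\), with \(\rho\iota=\mathrm{id}\), such that
\begin{equation}\label{eq:concave}
\sum_k\norm{b_k}_Y^p\le
\Bigl\|\Bigl(\sum_k\abs{b_k}^p\Bigr)^{1/p}\Bigr\|_Y^p
\end{equation}
for every finite family \((b_k)\) in \(Y\). If \(X\) is complemented, take
\(Y=L^p(\mu)\). If \((u_\nu)\) is an unconditional basis, let \(Y\) be the
sequence lattice with norm
\[
\norm a_Y=\Bigl\|\Bigl(\sum_\nu\abs{a_\nu u_\nu}^2\Bigr)^{1/2}\Bigr\|_p.
\]
By unconditionality and Khintchine's inequality, the coefficient map
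\(\iota\) is an isomorphism onto \(Y\). Inequality \eqref{eq:concave}
follows by integrating the triangle inequality in \(\ell^{p/2}\).

Put \(S=(\sum_k\abs{\iota f_k}^2)^{1/2}\). Two applications of
Khintchine's inequality, with random signs \(\varepsilon_k\), give
\[
\norm S_Y\lesssim
\mathbb E\Bigl\|\sum_k\varepsilon_k\iota f_k\Bigr\|_Y
\lesssim\mathbb E\Bigl\|\sum_k\varepsilon_kf_k\Bigr\|_p
\lesssim M^{1/p}.
\]
For \(\tau>0\), write \(\iota f_k=a_k+b_k\), where \(a_k\) is the
restriction of \(\iota f_k\) to \(\{\abs{\iota f_k}>\tau S\}\).
Pointwise,
\[
\sum_k\abs{a_k}\le S/\tau,
\qquad
\sum_k\abs{b_k}^p\le\tau^{p-2}S^p.
\]
H\"older's inequality and \eqref{eq:concave} yield
\[
\sum_k\abs{\lambda_k(\rho b_k)}
\lesssim M^{1/p'}\tau^{1-2/p}\norm S_Y\lesssim\tau^{1-2/p}M.
\]
For each \(\theta\), there are unimodular numbers \(\zeta_k\) such that
\[
\sum_k\abs{(T\rho a_k)(\theta)}
=T\rho\Bigl(\sum_k\zeta_ka_k\Bigr)(\theta)
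\le\tau^{-1}\norm T\,\norm\rho\,\norm S_Y.
\]
Integrating this and using (i) and (iii), we obtain
\[
M/A\le\sum_k\abs{\lambda_k(f_k)}
\le C\tau^{1-2/p}M+C\tau^{-1}\norm T\,M^{1/p}.
\]
Choose \(\tau\) so that \(C\tau^{1-2/p}=1/(2A)\).
\end{proof}

\subsection{A test family on the light cone}

Let \(n\ge3\) and \(m=n-2\). Define
\[
\cC:=\{(a,y,b)\in\R\times\R^m\times\R:a<0,\ b<0,\ \abs y^2<4ab\}
\]
and
\[
\beta_k:=(1+\abs k^2,k,1)\in\Z^n,\qquad k\in\Z^m.
\]
The cone is parametrized by \(x=(-t,2tu,-d-t\abs u^2)\), where \(t,d>0\)
and \(u\in\R^m\). In these coordinates,
\begin{equation}\label{eq:param}
dx=(2t)^m\,dt\,du\,dd,
\qquad
-x\cdot\beta_k=t+t\abs{k-u}^2+d.
\end{equation}
Hence \(\int_\cC\e^{px\cdot\beta_k}\,dx\) is finite and independent of
\(k\). In particular \(\beta_k\in\Gamma(\cC)\). For a finite set
\(\cK\subset\Z^m\), put
\[
\sigma(\cK):=
\Bigl\|\Bigl(\sum_{k\in\cK}\e^{2x\cdot\beta_k}\Bigr)^{1/2}
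\Bigr\|_{L^p(\cC)}.
\]

\begin{lemma}\label{lem:family}
Let \(p>p_n\). For \(J=1,2,\dots\) there are integers \(K_J\ge1\) and sets
\(\cK_J\subset\Z^m\cap[0,K_J]^m\), with \(M_J\) elements, such that
\[
\sigma(\cK_J)\lesssim M_J^{1/p}
\qquad\text{and}\qquad
K_J^{2n}/M_J^{p-1}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Put \(\kappa=m(p-2)/2\). The condition \(p>p_n\) means that
\(m(p-1)>2n\), so we can choose \(\gamma\) with
\[
n\,\frac{p-2}{p-1}<\gamma<\min\{n,\kappa\}.
\]
Let \(N=\lceil J^{\kappa/\gamma-1}\rceil\), \(K_J=JN\), and
\(\cK_J=\{N,2N,\dots,JN\}^m\). Then \(M_J=J^m\) and
\(K_J\le2J^{\kappa/\gamma}\). Since \(2n\kappa/\gamma<m(p-1)\), the second
assertion holds.

The function \(\Theta(t,u)=\sum_{k\in\cK_J}\e^{-2t\abs{k-u}^2}\) satisfies
\[
\int_{\R^m}\Theta\,du\asymp M_Jt^{-m/2},
\qquad
\Theta\lesssim\bigl(1+\min\{J,(N\sqrt t)^{-1}\}\bigr)^m.
\]
It follows that
\(\Theta^{p/2-1}\lesssim1+J^{\kappa-\gamma}(N\sqrt t)^{-\gamma}
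\le1+t^{-\gamma/2}\). By \eqref{eq:param},
\[
\sigma(\cK_J)^p\lesssim
M_J\int_0^\infty t^{m/2}\e^{-pt}(1+t^{-\gamma/2})\,dt.
\]
The integral converges because \(\gamma<m+2\).
\end{proof}

\noindent
For open convex sets \(D_l\) containing no line, write \(D_l\to\cC\) if
every compact subset of \(\cC\) eventually lies in \(D_l\), and every
compact subset of \(\R^n\setminus\overline\cC\) eventually misses \(D_l\).
If also \(s_l\to0\), then for each \(k\) there are \(c_k,C_k>0\) such that
\begin{equation}\label{eq:dom}
\e^{x\cdot(\beta_k+s_l)}\le C_k\e^{-c_k\abs x}
\qquad\text{for \(x\in D_l\) and all large \(l\).}
\end{equation}
To see this, fix \(x^*\in\cC\). For large \(R\), the compact set
\(\{\abs{x-x^*}=R,\ (x-x^*)\cdot\beta_k\ge-1\}\) misses \(\overline\cC\).
For large \(l\) it misses \(D_l\), while \(x^*\in D_l\). By convexity,
\((x-x^*)\cdot\beta_k\le-\abs{x-x^*}/R\) whenever \(x\in D_l\) and
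\(\abs{x-x^*}\ge R\). This gives \eqref{eq:dom}. Dominated convergence now
yields, for every finite \(\cK\),
\begin{equation}\label{eq:limit}
\Bigl\|\Bigl(\sum_{k\in\cK}\e^{2x\cdot(\beta_k+s_l)}\Bigr)^{1/2}
\Bigr\|_{L^p(D_l)}\longrightarrow\sigma(\cK).
\end{equation}

\begin{proposition}[Testing criterion]\label{prop:test}
Let \(p_n<p<\infty\), let \(X\) be a closed subspace of \(L^p(\mu)\), and
let \(D_l\to\cC\) and \(s_l\to0\). Suppose that there are a constant
\(A\), operators \(W_l:X\to X^p(D_l,s_l)\) of norm at most \(A\), and
vectors \(f_{k,l}\in X\), defined for each \(k\in\Z^m\) when \(l\) is
large enough, such that
\[
\liminf_{l\to\infty}\abs{c_{\beta_k}(W_lf_{k,l})}\ge\frac1A,
\qquad
\limsup_{l\to\infty}
\Bigl\|\Bigl(\sum_{k\in\cK}\abs{f_{k,l}}^2\Bigr)^{1/2}\Bigr\|_p
\le A\sigma(\cK)
\]
for every \(k\) and every finite \(\cK\). Then \(X\) is not complemented
in \(L^p(\mu)\) and has no unconditional basis.
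\end{proposition}

\begin{proof}
Fix \(J\), write \(K=K_J\), and put \(x^0=(-K^{-2},0,-1)\). The closed box
with centre \(x^0\) and half-sides
\[
\frac1{2K^2},\ \frac1{2\sqrt m\,K},\ \dots,\ \frac1{2\sqrt m\,K},\
\frac12
\]
lies in \(\cC\), and hence in \(D_l\) for large \(l\). For such \(l\), set
\[
Tf:=(W_lf)(x^0,\cdot),
\qquad
\lambda_k:=c_{\beta_k}\circ W_l,
\qquad k\in\cK_J.
\]
The polydisc with these radii has volume comparable to \(K^{-2n}\), and
all its radii are less than \(\pi\). The sub-mean value inequality gives
\(\norm T\lesssim AK^{2n/p}\).

By \eqref{eq:coef} and \eqref{eq:limit} for one-point sets,
\(\norm{\lambda_k}\lesssim A\) for large \(l\). Since
\(-x^0\cdot\beta_k\le n\) for \(k\in\cK_J\), the first formula in
\eqref{eq:coef} also gives
\[
\abs{\lambda_k(f)}\le\e^{n+1}\int_{\T^n}\abs{Tf},\qquad f\in X,
\]
for large \(l\). Thus, if \(l\) is large in terms of \(J\), conditions
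(i)--(iii) of Lemma~\ref{lem:lattice} hold for
\((f_{k,l})_{k\in\cK_J}\) with a constant independent of \(J\).
If \(X\) were complemented or had an unconditional basis, we would get
\(M_J^{1/p'}\le CK_J^{2n/p}\) for all \(J\). This contradicts
Lemma~\ref{lem:family}.
\end{proof}

\subsection{A smooth convex counterexample}

We reach the cone by affine rescaling, a standard device for convex
domains \cite{Fra}. The rescalings must be integer matrices in order to
act on the torus.

\begin{definition}
The set \(D\) has a \emph{conical limit} if there are points
\(x^l\in\R^n\) and invertible matrices \(L_l\) with even integer entries
such that \(L_l^{-1}\to0\) and \(L_l(D-x^l)\to\cC\).
\end{definition}

\noindent
If \(D\) has a conical limit, then so does \(tD\) for every \(t>0\).

\begin{lemma}\label{lem:conical}
Suppose that \(D\) has a conical limit and \(p_n<p<\infty\). Then, for all
\(s\) and \(I\), the space \(X_I^p(D,s)\) is not complemented in
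\(L^p(D\times\T^n)\) and has no unconditional basis.
\end{lemma}

\begin{proof}
Put \(D_l=L_l(D-x^l)\) and \(s_l=(L_l^{\mathsf T})^{-1}s\). The formula
\[
V_lF(x,\theta):=\abs{\det L_l}^{1/p}F\bigl(L_l(x-x^l),L_l\theta\bigr)
\]
defines an isometry of \(L^p(D_l\times\T^n)\) into \(L^p(D\times\T^n)\).
Its range consists of the functions invariant under the finite group
\(\{\theta\in\T^n:L_l\theta=0\}\). It sends the monomial \(E_\beta\) of
\(X^p(D_l,s_l)\) to a multiple of \(E_{L_l^{\mathsf T}\beta}\).

Let \(W_l\) be averaging over this group, followed by \(V_l^{-1}\). It is
a contraction from \(X^p(D,s)\) to \(X^p(D_l,s_l)\), and
\(W_lV_l=\mathrm{id}\). Put \(f_{k,l}=V_lE_{\beta_k}\). By
\eqref{eq:dom}, this function is in \(L^p\) for large \(l\). Its frequency
has even coordinates, so it belongs to \(X_I^p(D,s)\). We have
\(c_{\beta_k}(W_lf_{k,l})=1\), and \eqref{eq:limit} gives the square
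function bound. Apply Proposition~\ref{prop:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:C}(b)}]
\emph{Step 1. The domain.}
On \(\R^{n-1}\), let \(\nu(u)=\abs u+2\sum_iu_i\). This function is
convex, positively homogeneous and nondecreasing in each variable.
It is Lipschitz with constant \(c_0=1+2\sqrt{n-1}\), and
\(\nu(-\one)\le-2\). For \(l\ge1\), put
\[
a^l=(1+2^{-l})\one,
\qquad
w_l(u)=\max\{0,\nu(u-a^l)+2^{-l-1}\}.
\]
Let \(\phi_l\) be the convolution of \(w_l\) with a standard nonnegative
mollifier of radius \(8^{-l}/c_0\). Then \(\abs{\phi_l-w_l}\le8^{-l}\).
For \(k<l\) we have \(\nu(a^l-a^k)+2^{-k-1}\le-2^{-k-1}\). Since
\(8^{-k}\le2^{-k-2}\), it follows that
\begin{equation}\label{eq:vanish}
\phi_k(u)=0\qquad\text{if }k<l\text{ and }\abs{u-a^l}\le2^{-l-1}/c_0.
\end{equation}
Set \(\delta_l=2^{-l^2}\) and \(\phi=\sum_l\delta_l\phi_l\). The
derivatives of \(\phi_l\) of order \(j\ge1\) are \(O_j(8^{lj})\), so
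\(\phi\) is smooth. It is nonnegative, convex and nondecreasing in each
variable, and it tends to infinity at infinity in the positive orthant.
By \eqref{eq:vanish} and monotonicity, \(\phi(0)=\phi(\one)=0\). Define
\[
\Omega_n:=\bigl\{z\in\C^n:
\abs{z_n}^2+\phi(\abs{z_1}^2,\dots,\abs{z_{n-1}}^2)<1\bigr\}.
\]
The function on the left of the inequality is smooth and convex, and it
vanishes at the origin. Its gradient is therefore nonzero where its value
is one. Thus \(\Omega_n\) is a bounded convex Reinhardt domain with smooth
boundary.

\medskip
\noindent
\emph{Step 2. The conical limit.}
Let \(\epsilon_l=4^{-l}\). Locally uniformly in \(u\),
\[
\frac{\phi(a^l+\epsilon_lu)-\phi(a^l)}{\epsilon_l\delta_l}
\longrightarrow\nu(u).
\]
Indeed, for \(\abs u\le2^{l-1}/c_0\), the terms of index \(k<l\) vanish by
\eqref{eq:vanish}. The term of index \(l\) contributes
\(\nu(u)+O(2^{-l})\), and the other terms contribute at most
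\(c_0\abs u\sum_{k>l}\delta_k/\delta_l\) in absolute value.

For large \(l\), define \(x^l\) coordinatewise by
\(\e^{2x^l}=(a^l,1-\phi(a^l))\), and note that \(x^l\to0\). Substituting
\(x=x^l+\frac12(\epsilon_lu,\epsilon_l\delta_l\tau)\), we obtain
\[
\frac{\e^{2x_n}+\phi(\e^{2x_1},\dots,\e^{2x_{n-1}})-1}
{\epsilon_l\delta_l}\longrightarrow\tau+\nu(u)
\]
locally uniformly in \((u,\tau)\). With \(w=-\tau-2\sum_iu_i\), the limit
is negative exactly on the cone \(\{w>\abs u\}\), and it is positive off
the closure of that cone. The invertible integer matrix
\[
B(u,\tau):=(-w-u_1,\,2u_2,\dots,2u_{n-1},\,-w+u_1)
\]
maps this cone onto \(\cC\). Hence the logarithmic image \(D\) of
\(\Omega_n\) has a conical limit, with
\(L_l=2\cdot4^lB\operatorname{diag}(1,\dots,1,2^{l^2})\).

\medskip
\noindent
\emph{Step 3. Conclusion.}
For \(p>p_n\), apply Lemmas~\ref{lem:log} and~\ref{lem:conical}.
Now let \(1<p<p_n'\), and suppose that \(P_p\) exists. The adjoint of the
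operator in \eqref{eq:mbplog} is a bounded projection of
\(L^{p'}(D\times\T^n)\) onto the closed span of the functions
\[
\e^{(p-1)(\alpha+s)\cdot x}\e^{i\alpha\cdot\theta},
\qquad\alpha\in\Lambda_I.
\]
After a dilation in \(x\), this span is \(X_I^{p'}((p-1)D,s)\).
Since \(p'>p_n\), this contradicts Lemma~\ref{lem:conical}.
\end{proof}

%================================================
\section{Sufficient conditions}\label{sec:suf}
%================================================

We return to arbitrary \(n\), \(D\) and \(s\). An angular multiplier
estimate reduces the construction of projections to
Proposition~\ref{prop:drift}. The constants are independent of \(D\) and
\(s\) until Subsection~\ref{sub:transfer}.

\subsection{A shell estimate for the synthesis operators}

A family \((m_j)\) of smooth functions is \emph{adapted} if
\(\operatorname{supp}m_j\subset U_j(1/4)\) and the functions
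\(\eta\mapsto m_j(\xi_j+A_j^{-1}\eta)\) are uniformly bounded in
\(C^{n+1}\). Let \(0<t<t'\le1/4\). By \eqref{eq:john}, mollification in
the variable \(\eta\) produces an adapted family with values in
\([0,1]\), equal to one on \(U_j(t)\) and supported in \(U_j(t')\).
We fix such families
\[
\chi_j^0,\quad\chi_j,\quad\chi_j^1
\qquad\text{for}\qquad
(t,t')=(\tfrac1{20},\tfrac1{10}),\quad(\tfrac1{10},\tfrac15),\quad
(\tfrac15,\tfrac14),
\]
respectively, and put \(\psi_j=\chi_j^0/\sum_i\chi_i^0\). The norms of
intersecting blocks are comparable, so Proposition~\ref{prop:shell}(a)
shows that \((\psi_j)\) is adapted. Moreover,
\[
\sum_j\psi_j=1_\Gamma,\qquad\chi_j\psi_j=\psi_j.
\]
For a compactly supported function \(m=m(\xi)\) and \(g\in L^1(\T^n)\),
write
\[
\Op(m)g:=\sum_{\alpha\in\Z^n}m(\alpha+s)\widehat g(\alpha)
\e^{i\alpha\cdot\theta}.
\]

\begin{lemma}[Angular estimate]\label{lem:angular}
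Let \((m_j)\) be adapted and \(t>0\). On \(L^p(\T^n)\),
\(1\le p\le\infty\), the operators \(\Op(m_j)\) are uniformly bounded, and
\begin{align}
\norm{\Op(m_j\e^{t(x-x_j)\cdot\xi})}&\lesssim\e^{-tG_j(x)/2},
&&x\in D,\label{eq:ang1}\\
\norm{\Op(m_j\e^{-(x-x_j)\cdot\xi})}&\lesssim1,
&&x\in Q_j.\label{eq:ang2}
\end{align}
\end{lemma}

\begin{proof}
If \(m(\xi)=\int k(y)\e^{iy\cdot\xi}\,dy\), then
\(\Op(m)g(\theta)=\int k(y)\e^{iy\cdot s}g(\theta+y)\,dy\).
Hence \(\norm{\Op(m)}\le\norm k_1\). This \(L^1\) norm is invariant under
affine changes of \(\xi\). For symbols supported in a fixed ball, it is
controlled by the \(C^{n+1}\) norm. This proves the first claim.

Write \(\xi=\xi_j+A_j^{-1}\eta\) and \(w=A_j^{-1}(x-x_j)\), so that
\((x-x_j)\cdot\xi=-G_j(x)+w\cdot\eta\). By \eqref{eq:width} and
\eqref{eq:john}, we have \(\abs w\le2n(1+G_j(x))\), and
\(\abs{w\cdot\eta}\le\frac14(1+G_j(x))\) when \(\xi\in U_j(1/4)\).
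On this block, for \(\abs\gamma\le n+1\),
\begin{equation}\label{eq:deriv}
\bigl|\partial_\eta^\gamma\e^{t(x-x_j)\cdot\xi}\bigr|
\lesssim(1+G_j(x))^{n+1}\e^{-3tG_j(x)/4}
\lesssim\e^{-tG_j(x)/2}.
\end{equation}
This gives \eqref{eq:ang1}. On \(Q_j\), both \(G_j\) and \(w\) are
bounded, which gives \eqref{eq:ang2}.
\end{proof}

\noindent
Let \(\mathscr L^p\) be the space of sequences \(g=(g_j)\) in
\(L^p(\T^n)\) with norm \((\sum_jv_j\norm{g_j}_p^p)^{1/p}\). For \(t>0\)
and finitely supported \(g\), define
\[
(S_tg)(x,\cdot):=\sum_j\Op(\chi_j\e^{t(x-x_j)\cdot\xi})g_j.
\]
Each block contains finitely many points of \(\Z^n+s\). Thus \(S_1g\) is a
finite combination of the monomials \(E_\alpha\), \(\alpha\in\Lambda\).

\begin{proposition}\label{prop:synth}
Suppose that \(1\le p\le3\), or that \(n\le2\) and \(1\le p<\infty\).
Then \(S_t:\mathscr L^p\to L^p(D\times\T^n)\) is bounded for every
\(t>0\).
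\end{proposition}

\begin{proof}
For \(p=1\), use \eqref{eq:ang1} and \eqref{eq:capint}. Next let \(p>2\)
and fix \(x\in D\). The operators
\[
T_j=\e^{tG_j(x)/2}\Op(\chi_j\e^{t(x-x_j)\cdot\xi})
\]
are uniformly bounded on \(L^2\) and on \(L^\infty\), and their symbols
have boundedly overlapping supports. Hence \((u_j)\mapsto\sum_jT_ju_j\) is
bounded from \(\ell^2(L^2)\) to \(L^2\), and from \(\ell^1(L^\infty)\) to
\(L^\infty\). By the Riesz--Thorin theorem for mixed norms \cite{BeP}, it
is bounded from \(\ell^{p'}(L^p)\) to \(L^p\). Taking
\(u_j=\e^{-tG_j(x)/2}g_j\) gives the shell estimate
\begin{equation}\label{eq:shell}
\norm{(S_tg)(x,\cdot)}_p^p
\lesssim\Bigl(\sum_j\e^{-tp'G_j(x)/2}\norm{g_j}_p^{p'}\Bigr)^{p-1}.
\end{equation}
Integrate in \(x\) and apply Proposition~\ref{prop:drift} with \(q=p-1\).
This proves the assertion for \(p=3\), and for all \(p>2\) if \(n\le2\).
The remaining cases follow by interpolation between \(p=1\) and \(p=3\),
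with \(s\) and \(t\) fixed.
\end{proof}

\subsection{Construction of the projections}

\begin{proposition}\label{prop:proj}
Let \(\Omega\in\mathscr R_n\) and \(1\le p<\infty\), and take \(D,s,I\)
from Lemma~\ref{lem:log}. Suppose that \(S_1\) is bounded on
\(\mathscr L^p\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a projection of \(L^p(\Omega)\) onto \(A^p(\Omega)\) of
norm at most \(C(n,p)\norm{S_1}\), and \(A^p(\Omega)\) is isomorphic to
\(\ell^p\).
\item If, in addition, \(p>1\) and \(S_{p-1}\) is bounded on
\(\mathscr L^{p'}\), then \(P_p\) exists.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For \(F\in L^p(D\times\T^n)\), define
\[
(RF)_j:=\frac1{\abs{Q_j}}\int_{Q_j}
\Op(\psi_j\e^{-(x-x_j)\cdot\xi})F(x,\cdot)\,dx.
\]
By \eqref{eq:ang2}, H\"older's inequality and
Proposition~\ref{prop:shell}(b),
\[
\sum_jv_j\norm{(RF)_j}_p^p
\lesssim\sum_j\int_{Q_j}\norm{F(x,\cdot)}_p^p\,dx\lesssim\norm F_p^p.
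\]
For \(\alpha\in\Lambda\) and \(\xi=\alpha+s\), we have
\((RE_\alpha)_j=\psi_j(\xi)\e^{x_j\cdot\xi}\e^{i\alpha\cdot\theta}\),
and so \(S_1RE_\alpha=E_\alpha\). Since \(S_1\) takes values in
\(X^p(D,s)\), the operator \(\Pi_IS_1R\) is a projection onto
\(X_I^p(D,s)\).

The functions \((RF)_j\) lie in a finite-dimensional subspace of
\(L^p(\T^n)\) that depends only on \(j\). By the standard local structure
of \(L^p\), this subspace is contained in a finite-dimensional subspace
\(H_j\) that is \(2\)-isomorphic to \(\ell^p_{\dim H_j}\). Thus the
identity of \(X_I^p(D,s)\) factors through the \(\ell^p\)-sum of the
\(H_j\). Hence \(A^p(\Omega)\) is isomorphic to a complemented subspace of
\(\ell^p\). It contains the polynomials, so it is infinite-dimensional.
By Pe\l czy\'nski's theorem \cite{Pel}, every infinite-dimensional
complemented subspace of \(\ell^p\) is isomorphic to \(\ell^p\).

\medskip
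\noindent
(b) For the pairing \(\sum_jv_j\int g_j\overline{g_j'}\), the adjoint
\(S_{p-1}^*:L^p(D\times\T^n)\to\mathscr L^p\) is given by
\[
(S_{p-1}^*F)_j=\frac1{v_j}\int_D
\Op(\chi_j\e^{(p-1)(u-x_j)\cdot\xi})F(u,\cdot)\,du.
\]
For \(\xi\in U_j(1/4)\), put
\[
Z_j(\xi):=\frac1{v_j}\int_D\e^{p(u-x_j)\cdot\xi}\,du.
\]
Integration over \(C_{\xi_j}\) and \eqref{eq:width} show that
\(Z_j\gtrsim1\). By \eqref{eq:deriv} and \eqref{eq:capint}, the
\(\eta\)-derivatives of \(Z_j\) of order at most \(n+1\) are uniformly
bounded. Hence \((\psi_j/Z_j)\) is adapted, and the diagonal operator
\((\Delta g)_j=\Op(\psi_j/Z_j)g_j\) is bounded on \(\mathscr L^p\).

Let \(\xi=\alpha+s\in\Gamma\). In the \(\alpha\)-th Fourier coefficient of
\(S_1\Delta S_{p-1}^*F\), the factors \(v_j\) and \(\e^{x_j\cdot\xi}\)
cancel. What remains is the right-hand side of \eqref{eq:mbplog},
multiplied by \(\sum_j\chi_j(\xi)^2\psi_j(\xi)=1\). Therefore
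\(\mathcal P=\Pi_IS_1\Delta S_{p-1}^*\) is the operator required in
Lemma~\ref{lem:log}.
\end{proof}

\subsection{Transfer from an arbitrary projection}\label{sub:transfer}

\begin{proposition}\label{prop:transfer}
Let \(1\le p<\infty\). If \(X^p(D,s)\) is complemented in
\(L^p(D\times\T^n)\), then \(S_1\) is bounded on \(\mathscr L^p\).
\end{proposition}

\begin{proof}
Averaging over \(\T^n\) gives a bounded projection \(P\) onto
\(X^p(D,s)\) that commutes with rotations. Let \(Y_j\) be the span of the
\(E_\alpha\) with \(\alpha+s\in U_j(1/5)\). For \(F\in Y_j\), \(x\in D\)
and \(u\in Q_j\),
\[
F(x,\cdot)=\Op(\chi_j^1\e^{(x-x_j)\cdot\xi})
\Op(\chi_j^1\e^{-(u-x_j)\cdot\xi})F(u,\cdot).
\]
Applying Lemma~\ref{lem:angular} and averaging in \(u\), we get
\[
\norm{F(x,\cdot)}_p^p\lesssim\e^{-G_j(x)/2}v_j^{-1}\norm F_p^p.
\]
By Proposition~\ref{prop:shell}(c), we can fix \(\delta\), independently
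of \(j\), so that
\[
\norm{1_{D\setminus Q_j^\delta}F}_p\le\frac{\norm F_p}{2\norm P},
\qquad F\in Y_j.
\]
Since \(P\) commutes with rotations, the operator
\(N_jF:=P(1_{Q_j^\delta}F)\) maps \(Y_j\) into itself. It satisfies
\(\norm{N_j-\mathrm{id}}\le1/2\), so \(\norm{N_j^{-1}}\le2\). For finitely
many \(F_j\in Y_j\), bounded overlap of the shells gives
\[
\Bigl\|\sum_jF_j\Bigr\|_p^p
=\Bigl\|P\sum_j1_{Q_j^\delta}N_j^{-1}F_j\Bigr\|_p^p
\le C(n,p,\norm P)\sum_j\norm{F_j}_p^p.
\]
Take for \(F_j\) the \(j\)-th term of \(S_1g\). By \eqref{eq:ang1} and
\eqref{eq:capint}, \(\norm{F_j}_p^p\lesssim v_j\norm{g_j}_p^p\).
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm:A}},
\textup{\ref{thm:B}} and~\textup{\ref{thm:C}(a)}]
Propositions~\ref{prop:synth} and~\ref{prop:proj} give
Theorem~\ref{thm:C}(a). In every dimension, they give assertions (i) and
(ii) of Theorem~\ref{thm:A} for \(p\le3\), with the stated norm bound.
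They also give the existence of \(P_p\) when \(p\le3\) and \(p'\le3\).
Clearly (ii) implies (iii).

Since \(p_n\to3\), Theorem~\ref{thm:C}(b) shows that (i) and (iii) fail
for every \(p>3\). It also shows that \(P_p\) fails to exist on some
\(\Omega_n\) whenever \(p>3\) or \(p<3/2\). This proves
Theorems~\ref{thm:A} and~\ref{thm:B}(a).

For Theorem~\ref{thm:B}(b), it remains to treat the case where \(p>3\) and
\(A^p(\Omega)\) is complemented. By Lemma~\ref{lem:log} and
Proposition~\ref{prop:transfer}, \(S_1\) is bounded on \(\mathscr L^p\).
Since \(p'<3\), \(S_{p-1}\) is bounded on \(\mathscr L^{p'}\).
Both parts of Proposition~\ref{prop:proj} therefore apply.
\end{proof}

\begin{remark}
The restriction \(p\ge3/2\) in Theorem~\ref{thm:B}(b) is sharp. If
\(1<p<3/2\) and \(n\) is large, then \(A^p(\Omega_n)\) is complemented,
but \(P_p\) does not exist.
\end{remark}

%================================================
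\section{Transfer to the Lie ball}\label{sec:lie}
%================================================

A Cayley transform \(\Phi\) maps \(\mathbb L_n\) biholomorphically onto
the tube \(T_\cC=\cC+i\R^n\); see \cite{BB}. Since \(\mathbb L_n\) is
simply connected, the map \(f\mapsto(f\circ\Phi)(\det\Phi')^{2/p}\) is an
isometry of \(L^p(T_\cC)\) onto \(L^p(\mathbb L_n)\) that identifies the
Bergman spaces. It is therefore enough to apply
Proposition~\ref{prop:test} to \(A^p(T_\cC)\). We do so by periodization,
in the manner of de Leeuw \cite{dL}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:D}}]
Take \(D_l=\cC\) and \(s_l=0\), and write \(\epsilon=1/l\). Choose a basis
\(\eta_1,\dots,\eta_n\) of \(\R^n\) in \(\Gamma(\cC)\), and put
\[
b(\zeta)=\prod_{i=1}^n(1-\eta_i\cdot\zeta)^{-2},
\qquad
b_0(y)=\prod_{i=1}^n\bigl(1+(\eta_i\cdot y)^2\bigr)^{-1}.
\]
Then \(\abs{b(x+iy)}\le b_0(y)\le1\) for \(x\in\overline\cC\). The
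function \(b_0\) is integrable, and it changes by a bounded factor under
translations of bounded length. Hence
\[
\epsilon^n\sum_{\nu\in2\pi\Z^n}b_0\bigl(\epsilon(y+\nu)\bigr)\lesssim1
\]
uniformly in \(y\) and \(l\). For \(f\in A^p(T_\cC)\), define
\[
W_lf(\zeta):=\epsilon^{n/p'}\sum_{\nu\in2\pi\Z^n}
f(\zeta+i\nu)\,b\bigl(\epsilon(\zeta+i\nu)\bigr).
\]
The series converges locally uniformly, because \(f\) is bounded on the
tube over each compact subset of \(\cC\). Thus \(W_lf\) is holomorphic and
periodic. H\"older's inequality gives
\(\abs{W_lf(\zeta)}^p\lesssim\sum_\nu\abs{f(\zeta+i\nu)}^p\). So the
operators \(W_l:A^p(T_\cC)\to X^p(\cC,0)\) are uniformly bounded.

The Fourier transform of \(y\mapsto b(iy)\) is not identically zero.
We can therefore choose \(\chi\in C_c^\infty(\R^n)\) such that the entire
function \(a(\zeta)=\int\chi(\eta)\e^{\eta\cdot\zeta}\,d\eta\) satisfies
\(\int a(iy)b(iy)\,dy=1\). Integration by parts gives
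\[
\abs{a(x+iy)}\le C\e^{C\abs x}(1+\abs y)^{-n-1}.
\]
Set
\(f_{k,l}(\zeta):=\epsilon^{n/p}\e^{\beta_k\cdot\zeta}a(\epsilon\zeta)\).
For every finite \(\cK\),
\[
\Bigl\|\Bigl(\sum_{k\in\cK}\abs{f_{k,l}}^2\Bigr)^{1/2}\Bigr\|_p^p
\lesssim\int_\cC\Bigl(\sum_{k\in\cK}\e^{2x\cdot\beta_k}\Bigr)^{p/2}
\e^{Cp\epsilon\abs x}\,dx,
\]
with a constant independent of \(\cK\) and \(l\). By \eqref{eq:dom}, the
integral tends to \(\sigma(\cK)^p\). In particular
\(f_{k,l}\in A^p(T_\cC)\) for large \(l\). Finally, unfolding the sum at a
fixed \(x\in\cC\) gives
\[
c_{\beta_k}(W_lf_{k,l})
=(2\pi)^{-n}\int_{\R^n}a(\epsilon x+iy)\,b(\epsilon x+iy)\,dy
\longrightarrow(2\pi)^{-n}.
\]
All hypotheses of Proposition~\ref{prop:test} are satisfied.
\end{proof}

\begin{remark}
The Bergman projection of \(T_\cC\) is bounded for \(2\le p<p_n\); see
\cite[Theorem~2.3]{BGN}. Transporting it by the isometry above shows that
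\(A^p(\mathbb L_n)\) is complemented in this range. Hence \(p_n\) cannot be
lowered in Theorem~\ref{thm:D}. Our test family does not decide the
endpoint \(p=p_n\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bam}
K.~Bampouras,
\emph{Helson inequality, Hankel operators, and weak factorization on
Paley--Wiener spaces of convex domains}, arXiv:2609.10730.

\bibitem{BP}
K.~Bampouras and K.-M.~Perfekt,
\emph{Besov spaces and Schatten class Hankel operators for Hardy and
Paley--Wiener spaces in higher dimensions}, arXiv:2409.04184.

\bibitem{BB}
D.~B\'ekoll\'e and A.~Bonami,
\emph{Estimates for the Bergman and Szeg\H{o} projections in two symmetric
domains of \(\C^n\)}, Colloq. Math. \textbf{68} (1995), 81--100.

\bibitem{BBGR}
D.~B\'ekoll\'e, A.~Bonami, G.~Garrig\'os and F.~Ricci,
\emph{Littlewood--Paley decompositions related to symmetric cones and
Bergman projections in tube domains},
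Proc. London Math. Soc. \textbf{89} (2004), 317--360.

\bibitem{BBPR}
D.~B\'ekoll\'e, A.~Bonami, M.~M.~Peloso and F.~Ricci,
\emph{Boundedness of Bergman projections on tube domains over light
cones}, Math. Z. \textbf{237} (2001), 31--59.

\bibitem{BGN}
D.~B\'ekoll\'e, J.~Gonessa and C.~Nana,
\emph{Lebesgue mixed norm estimates for Bergman projectors: from tube
domains over homogeneous cones to homogeneous Siegel domains of type II},
arXiv:1703.07854.

\bibitem{BeP}
A.~Benedek and R.~Panzone,
\emph{The spaces \(L^P\), with mixed norm},
Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BG}
S.~Bhat and S.~Gehlawat,
\emph{Stability of the monomial basis kernel of Reinhardt domains},
arXiv:2605.09390.

\bibitem{BD}
J.~Bourgain and C.~Demeter,
\emph{The proof of the \(l^2\) decoupling conjecture},
Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{CE}
D.~Chakrabarti and L.~D.~Edholm,
\emph{Projections onto \(L^p\)-Bergman spaces of Reinhardt domains},
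Adv. Math. \textbf{451} (2024); arXiv:2303.10005.

\bibitem{CR}
R.~R.~Coifman and R.~Rochberg,
\emph{Representation theorems for holomorphic and harmonic functions in
\(L^p\)}, Ast\'erisque \textbf{77} (1980), 11--66.

\bibitem{dL}
K.~de Leeuw, \emph{On \(L_p\) multipliers},
Ann. of Math. \textbf{81} (1965), 364--379.

\bibitem{EM}
L.~D.~Edholm and J.~D.~McNeal,
\emph{Bergman subspaces and subkernels: degenerate \(L^p\) mapping and
zeroes}, J. Geom. Anal. \textbf{27} (2017), 2658--2683.

\bibitem{FT}
X.~Fang and P.~T.~Tien,
\emph{Fock projections between Gaussian mixed-norm spaces: full-range
boundedness and compactness}, arXiv preprint, October 2026.

\bibitem{Fra}
S.~Frankel,
\emph{Complex geometry of convex domains that cover varieties},
Acta Math. \textbf{163} (1989), 109--149.

\bibitem{GL}
Y.~Gordon and D.~R.~Lewis,
\emph{Absolutely summing operators and local unconditional structures},
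Acta Math. \textbf{133} (1974), 27--48.

\bibitem{Hor}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

\bibitem{KP}
M.~I.~Kadec and A.~Pe\l czy\'nski,
\emph{Bases, lacunary sequences and complemented subspaces in the spaces
\(L_p\)}, Studia Math. \textbf{21} (1962), 161--176.

\bibitem{LP}
J.~Lindenstrauss and A.~Pe\l czy\'nski,
\emph{Contributions to the theory of the classical Banach spaces},
J. Funct. Anal. \textbf{8} (1971), 225--249.

\bibitem{MS}
J.~D.~McNeal and E.~M.~Stein,
\emph{Mapping properties of the Bergman projection on convex domains of
finite type}, Duke Math. J. \textbf{73} (1994), 177--199.

\bibitem{Pel}
A.~Pe\l czy\'nski, \emph{Projections in certain Banach spaces},
Studia Math. \textbf{19} (1960), 209--228.

\bibitem{PS}
D.~H.~Phong and E.~M.~Stein,
\emph{Estimates for the Bergman and Szeg\H{o} projections on strongly
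pseudo-convex domains}, Duke Math. J. \textbf{44} (1977), 695--704.

\bibitem{Zey}
Y.~E.~Zeytuncu,
\emph{\(L^p\) regularity of weighted Bergman projections},
Trans. Amer. Math. Soc. \textbf{365} (2013), 2959--2976.

\end{thebibliography}

\end{document}
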